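\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof that spatial quantile--quantile plots\\
distinguish multivariate distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantile--quantile (Q--Q) plot is useful because its points approach the
diagonal exactly when the two distributions being compared are equal. Dhar,
Chakraborty and Chaudhuri established this property for multivariate plots
built from spatial quantiles, using earlier theorems on the uniform consistency
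of these quantiles and on their characterization of distributions. In this
article, we give a short proof that assumes neither theorem. Both directions
come from the second difference of the Euclidean norm. The proof needs no
densities, no moments and no condition on the ratio of the sample sizes, and it
gives the almost sure limit of the largest deviation from the diagonal.
\end{abstract}

\section{Introduction}\label{sec1}

The univariate Q--Q plot compares two distributions by plotting the quantiles
of one against those of the other (see, e.g., Wilk and Gnanadesikan
\cite{WG}). Its use rests on two facts: sample quantiles converge to population
quantiles, and population quantiles determine the distribution. Both are easy
to prove on the line. In higher dimensions, they depend on the notion of
quantile that one adopts.

Chaudhuri \cite{Cha} and Koltchinskii \cite{Kol} developed the theory of the
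spatial quantile, from which Dhar, Chakraborty and Chaudhuri \cite{DCC}
constructed $d$ planar Q--Q plots for $d$-dimensional data. Their main result
(Theorem 2.1 in \cite{DCC}, with its two-sample form, Theorem 2.2) says that
these plots shrink to the diagonal \emph{if and only if} the distributions
coincide. Their proof quotes both of the above facts from \cite{Cha,Kol}, and
the difficulty lies in the quoted results.

In this article, we prove the one-sample and the two-sample theorems from first
principles by means of the function
\begin{equation}\label{kappa}
\kappa_a(x)=\|x+a\|+\|x-a\|-2\|x\|,\qquad x\in\R^d,
\end{equation}
where $a\neq0$ is a fixed vector. This function is nonnegative, and positive
near the origin. That makes the objective function of the spatial quantile
strictly convex and leads to the ``if'' part. It is also the Fourier transform
of an \emph{integrable} function that is positive almost everywhere, and that
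leads to the ``only if'' part. Besides calculus and the basic theorems of
integration, we use only the strong law of large numbers and the uniqueness
theorem for characteristic functions. The tests studied in \cite{DCC} are not
considered here.

\section{Multivariate Q--Q plots}\label{sec2}

Let $B^d$ be the open Euclidean unit ball of $\R^d$, $d\geq1$. Put
$\sgn(x)=x/\|x\|$ for $x\neq0$ and $\sgn(0)=0$. For a distribution $H$ on
$\R^d$, define
\[
g_H(z)=\int(\|z-x\|-\|x\|)\dd H(x),\qquad R_H(z)=\int\sgn(z-x)\dd H(x).
\]
Both integrands are bounded in $x$. The vector $R_H(z)$ is the spatial rank of
$z$. For $u\in B^d$, a spatial $u$-quantile $Q_H(u)$ is a minimizer of
$g_H(z)-\ip{u}{z}$; this is the objective function of \cite{Cha,Kol,DCC}. We
call $H$ \emph{regular} if it has no atoms and gives positive mass to every
nonempty open set. Every distribution with a positive density is regular. We
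check in the Appendix that quantiles always exist, that $z$ is an
$R_H(z)$-quantile of $H$, and that $Q_H$ is single-valued and continuous when
$H$ is regular. If an empirical quantile is not unique, any measurable choice
may be used.

We begin with the one-sample problem. Let $\cX=\{x_1,\ldots,x_n\}$ be the first
$n$ terms of an i.i.d.\ sequence from $F$, with empirical distribution $F_n$
and ranks $u_k=R_{F_n}(x_k)$. Given a specified distribution $F_0$ and a radius
$r\in(0,1)$, the $i$th plot of \cite{DCC} is the set
\[
S^r_{n,i}(\cX,F_0)=\{(x_{k,i},Q_{F_0,i}(u_k)):1\leq k\leq n,\ \|u_k\|\leq r\},
\qquad i=1,\ldots,d,
\]
where the subscript $i$ denotes the $i$th coordinate. Write $L(\varepsilon)$
for the set of points of the plane at distance less than $\varepsilon$ from the
diagonal. For $p,q\in\R^d$, the largest distance from the points $(p_i,q_i)$ to
the diagonal is $\rho(p,q)=2^{-1/2}\max_i|p_i-q_i|$. For regular $F$ and $G$,
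put
\[
\delta_{F,G}(r)=\max_{\|u\|\leq r}\rho\bigl(Q_F(u),Q_G(u)\bigr).
\]

\begin{theorem}\label{thm1}
Suppose that $F$ and $F_0$ are regular. Then $F=F_0$ if and only if
\begin{equation}\label{one}
\lim_{n\to\infty}P\Biggl(\bigcap_{i=1}^d
\bigl[S^r_{n,i}(\cX,F_0)\subseteq L(\varepsilon)\bigr]\Biggr)=1
\end{equation}
for every $r\in(0,1)$ and every $\varepsilon>0$. Further, for each $r$, the
largest distance from a plotted point to the diagonal converges almost surely
to $\delta_{F,F_0}(r)$.
\end{theorem}

For the two-sample problem, let $\cY=\{y_1,\ldots,y_m\}$ be the first $m$ terms
of an i.i.d.\ sequence from $G$, with empirical distribution $G_m$ and ranks
$u_{n+k}=R_{G_m}(y_k)$. The $i$th plot is now
\[
S^r_{n,m,i}(\cX,\cY)=\{(Q_{F_n,i}(u_k),Q_{G_m,i}(u_k)):
1\leq k\leq n+m,\ \|u_k\|\leq r\}.
\]

\begin{theorem}\label{thm2}
Suppose that $F$ and $G$ are regular, and let $n,m\to\infty$ in any manner.
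Then $F=G$ if and only if
\begin{equation}\label{two}
\lim_{n,m\to\infty}P\Biggl(\bigcap_{i=1}^d
\bigl[S^r_{n,m,i}(\cX,\cY)\subseteq L(\varepsilon)\bigr]\Biggr)=1
\end{equation}
for every $r\in(0,1)$ and every $\varepsilon>0$. Further, for each $r$, the
largest distance from a plotted point to the diagonal converges almost surely
to $\delta_{F,G}(r)$.
\end{theorem}

These statements contain Theorems 2.1 and 2.2 of \cite{DCC}, which assume in
addition that $d\geq2$, that there are positive and locally bounded densities,
and that $n/(n+m)$ has a limit in $(0,1)$. The words ``any given closed ball''
in those theorems appear here as ``every $r\in(0,1)$''. This is how they are
used in the proof in \cite{DCC}, and Section~\ref{sec3} shows that the theorems
would be false for a single prescribed ball.

We now turn to earlier work on the two ingredients. The characterization of
distributions by spatial ranks and quantiles is due to Koltchinskii
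(\cite{Kol}, Theorem 2.5 and Corollary 2.9). Konen \cite{Kon} developed his
Fourier approach into an inversion formula, using tempered distributions and,
in even dimensions, a fractional Laplacian. Generalized functions enter because
neither the norm nor the spatial sign is integrable. The energy distance (see
Sz\'ekely and Rizzo \cite{SR}) avoids them through the classical formula
(\ref{levy}) below, but it requires first moments, which the theorems above do
not assume. Taking a second difference in that formula removes both obstacles,
and this is the main simplification offered here. The function $\kappa_a$
itself is familiar: it is the triangular kernel when $d=1$, and in general it is
twice the covariance function of the increments of L\'evy's Brownian motion.
The last step in our Lemma~\ref{lemB} is the usual argument that a kernel with
a positive spectral density is characteristic (see Sriperumbudur \emph{et al.}
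\cite{Sri}). Gonz\'alez-Sanz and Konen \cite{GK} recently obtained
characterization theorems for spatial depth and quantiles in Hilbert spaces. We
know that preprint only through secondary accounts such as \cite{GYK}, and we
claim no priority over its arguments.

The convergence of spatial quantiles has been studied in much greater
generality by Kemperman \cite{Kem} (for the median), Passeggeri and Reid
\cite{PR} and Romon \cite{Rom}. The facts in our Lemma~\ref{lemA} are known,
and part (b) is proved by the standard convexity argument (see Hjort and Pollard
\cite{HP}). Letting the index $u$ vary along the sequence allows this one
argument to give the continuity of $Q_H$ and all the uniformity that we need,
without any empirical process theory.

\section{Q--Q plots based on a single ball}\label{sec3}

By Theorem~\ref{thm1}, (\ref{one}) holds for one given $r$ and all
$\varepsilon>0$ exactly when $Q_F=Q_{F_0}$ on the closed ball of radius $r$.
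The next theorem shows that this does not force $F=F_0$, even under the
hypotheses of \cite{DCC}. It is not used in proving Theorems~\ref{thm1} and
\ref{thm2}.

\begin{theorem}\label{thm3}
For every $d\geq1$ and $r\in(0,1)$, there are distributions $F\neq F_0$ on
$\R^d$ with positive bounded densities such that $\delta_{F,F_0}(r)=0$. For
this $r$, both (\ref{one}) and, with $G=F_0$, (\ref{two}) hold for every
$\varepsilon>0$.
\end{theorem}

Konen \cite{Kon} showed that in odd dimensions distinct distributions can have
the same ranks on an open set. Our example, which covers all dimensions, adapts
the classical non-uniqueness construction for the interior problem of tomography
(see Natterer \cite{Nat}, Chapter VI).

\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{theorem}{0}

For any distribution $H$, the function $g_H$ is convex and $1$-Lipschitz, and
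$g_H(0)=0$. By dominated convergence, $g_H(z)/\|z\|\to1$ as $\|z\|\to\infty$,
so a $u$-quantile exists for each $u\in B^d$. Integrating the Cauchy--Schwarz
inequality $\|y-x\|\geq\|z-x\|+\ip{\sgn(z-x)}{y-z}$ gives
$g_H(y)\geq g_H(z)+\ip{R_H(z)}{y-z}$, so $z$ is an $R_H(z)$-quantile of $H$.
Finally, with $\kappa_a$ as in (\ref{kappa}),
\begin{equation}\label{diff}
g_H(z+a)+g_H(z-a)-2g_H(z)=\int\kappa_a(z-x)\dd H(x).
\end{equation}

\begin{lemma}\label{lemA}
Let $H$ be regular.
\begin{enumerate}
\item[\textup{(a)}] The quantiles of $H$ are unique, and $R_H=\nabla g_H$ is a
continuous bijection from $\R^d$ onto $B^d$ with inverse $Q_H$.
\item[\textup{(b)}] Let $H_j$ be any distributions with $g_{H_j}\to g_H$
pointwise, let $v_j\to u$ in $B^d$, and let $q_j$ be a $v_j$-quantile of $H_j$.
Then $q_j\to Q_H(u)$. In particular, $Q_H$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $a\neq0$, the function $\kappa_a$ is nonnegative everywhere and
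positive near $0$, so (\ref{diff}) is positive. Hence $g_H$ is strictly convex,
and quantiles are unique. As $H$ has no atoms, dominated convergence shows that
$R_H$ is continuous and equals $\nabla g_H$. Thus $Q_H(u)=z$ if and only if
$R_H(z)=u$. Also $\|R_H(z)\|<1$, because $R_H(z)$ is an average of unit vectors
that are not $H$-almost all equal.

(b) The functions $\psi_j=g_{H_j}-\ip{v_j}{\cdot}$ are $2$-Lipschitz and
converge pointwise to $\psi=g_H-\ip{u}{\cdot}$, hence uniformly on compact sets.
Let $q=Q_H(u)$ and $\eta>0$. By uniqueness, the minimum of $\psi$ on the sphere
$\|z-q\|=\eta$ exceeds $\psi(q)$. So for large $j$ we have $\psi_j>\psi_j(q)$
on this sphere. By convexity, $\psi_j\leq\psi_j(q)$ on the segment from $q$ to
$q_j$. The segment therefore misses the sphere, and $\|q_j-q\|<\eta$.
Continuity of $Q_H$ is the case $H_j=H$.
\end{proof}

\begin{lemma}\label{lemB}
If $F$ and $G$ are any distributions on $\R^d$ with $g_F=g_G$, then $F=G$.
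\end{lemma}

\begin{proof}
For a constant $c>0$ depending only on $d$,
\begin{equation}\label{levy}
\|x\|=c\int_{\R^d}\frac{1-\cos\ip{t}{x}}{\|t\|^{d+1}}\dd t.
\end{equation}
Indeed, the integrand is at most $\min(\|t\|^2\|x\|^2,2)\|t\|^{-d-1}$, so the
integral is finite. As a function of $x$, it is rotation invariant, homogeneous
of degree one and positive for $x\neq0$.

Fix $a\neq0$. From (\ref{levy}) and
$\cos(\alpha+\beta)+\cos(\alpha-\beta)=2\cos\alpha\cos\beta$, we get
\[
\kappa_a(x)=\int\cos\ip{t}{x}\,w(t)\dd t,\qquad
w(t)=2c\,\frac{1-\cos\ip{t}{a}}{\|t\|^{d+1}}.
\]
Here $w>0$ almost everywhere, and $\int w=2\|a\|<\infty$. Put $\sigma=F-G$. By
(\ref{diff}), $\int\kappa_a(z-x)\dd\sigma(x)=0$ for every $z$. Integrating in
$z$ and using Fubini's theorem,
\[
0=\iint\kappa_a(z-x)\dd\sigma(x)\dd\sigma(z)
=\int\Bigl|\int e^{\mathrm{i}\ip{t}{x}}\dd\sigma(x)\Bigr|^2w(t)\dd t.
\]
So the characteristic functions of $F$ and $G$ agree almost everywhere, hence
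everywhere by continuity, and $F=G$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
In the one-sample problem, set $m=n$ and $G=G_m=F_0$. In both problems the plots
then display finitely many pairs $(p,q)$, where $p$ and $q$ are quantiles of
$F_n$ and $G_m$ with a common index of norm at most $r$. Each
$u_k=R_{F_n}(x_k)$, $k\leq n$, of norm at most $r$ occurs as an index. Let
$D_{n,m}$ be the largest value of $\rho(p,q)$ over these pairs, or $0$ if there
are none. With probability one:
\begin{enumerate}
\item[(i)] $g_{F_n}\to g_F$ and $g_{G_m}\to g_G$ pointwise, by the strong law at
rational points and the Lipschitz property;
\item[(ii)] $R_{F_n}(x_k)\to R_F(x_k)$ for every $k$, by the strong law
conditionally on $x_k$;
\item[(iii)] $\{x_1,x_2,\ldots\}$ is dense in $\R^d$, since each ball with
rational center and radius has positive $F$-mass.
\end{enumerate}
Fix such a realization. The function $\Delta(u)=\rho(Q_F(u),Q_G(u))$ is
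continuous on $B^d$. By (i) and Lemma~\ref{lemA}(b), along any sequence of
sample sizes $n_j,m_j\to\infty$,
\begin{equation}\label{pairs}
\text{plotted pairs $(p_j,q_j)$ whose indices tend to $u$ satisfy }
\rho(p_j,q_j)\to\Delta(u).
\end{equation}

Suppose that $D_{n_j,m_j}\to\ell>\delta_{F,G}(r)$ along such a sequence, where
$\ell=\infty$ is allowed, and take the pairs attaining $D_{n_j,m_j}$. A
subsequence of their indices converges to some $u$ with $\|u\|\leq r$. Then
(\ref{pairs}) gives $\ell=\Delta(u)\leq\delta_{F,G}(r)$, a contradiction. Hence
$\limsup D_{n,m}\leq\delta_{F,G}(r)$.

If $\|R_F(x_k)\|<r$, then by (ii) the pair with index $R_{F_n}(x_k)$ is plotted
for all large $n$, and (\ref{pairs}) gives
$\liminf D_{n,m}\geq\Delta(R_F(x_k))$. By (iii) and Lemma~\ref{lemA}(a), the
points $R_F(x_k)$ are dense in $B^d$. As $\Delta$ is continuous,
$\liminf D_{n,m}\geq\delta_{F,G}(r)$. Thus $D_{n,m}\to\delta_{F,G}(r)$ almost
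surely.

The event in (\ref{one}) or (\ref{two}) is $\{D_{n,m}<\varepsilon\}$. If $F=G$,
then $\delta_{F,G}(r)=0$, and its probability tends to one. Conversely, if its
probability tends to one for all $r$ and $\varepsilon$, then
$\delta_{F,G}(r)=0$ for all $r$, that is, $Q_F=Q_G$ on $B^d$. Taking inverses,
$\nabla g_F=\nabla g_G$ on $\R^d$. Both functions vanish at $0$, so $g_F=g_G$,
and Lemma~\ref{lemB} gives $F=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $F_0$ have density $f_0$ proportional to $(1+\|x\|)^{-d-1}$, and take
$M>\max_{\|u\|\leq r}\|Q_{F_0}(u)\|$. Choose a real, even, smooth, compactly
supported function $b\not\equiv0$ on $\R$ that vanishes on $[-M,M]$ and has
integral zero. Its Fourier transform $\hat b(\tau)=\int\cos(\tau v)b(v)\dd v$ is
a real Schwartz function and an everywhere convergent power series in $\tau^2$.
Therefore $t\mapsto\hat b(\|t\|)$ is a real even Schwartz function on $\R^d$. It
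is the Fourier transform of a real Schwartz function $s\not\equiv0$, and
$\int s=\hat b(0)=0$. For small $\gamma>0$, the function $f_0+\gamma s$ is thus
the positive bounded density of a distribution $F\neq F_0$.

For a unit vector $\theta$, the image of $s(x)\dd x$ under
$x\mapsto\ip{\theta}{x}$ has Fourier transform $\hat b$, so it is $b(v)\dd v$.
Hence, for $\|z\|\leq M$,
\begin{align*}
\int\bigl(|\ip{\theta}{z-x}|-|\ip{\theta}{x}|\bigr)s(x)\dd x
&=\int\bigl(|\ip{\theta}{z}-v|-|v|\bigr)b(v)\dd v\\
&=-\ip{\theta}{z}\int\sgn(v)\,b(v)\dd v=0.
\end{align*}
The average of $|\ip{\theta}{y}|$ over the unit sphere is a positive constant
times $\|y\|$. Averaging over $\theta$ therefore gives $g_F(z)=g_{F_0}(z)$ for
$\|z\|\leq M$, and so $R_F(z)=R_{F_0}(z)$ for $\|z\|<M$. For $\|u\|\leq r$, it
follows that $R_F(Q_{F_0}(u))=u$, that is, $Q_F(u)=Q_{F_0}(u)$. The last
assertion now follows from the almost sure limits in Theorems~\ref{thm1} and
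\ref{thm2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cha} Chaudhuri, P. (1996). On a geometric notion of quantiles for
multivariate data. \emph{J. Amer. Statist. Assoc.} \textbf{91} 862--872.

\bibitem{DCC} Dhar, S.S., Chakraborty, B. and Chaudhuri, P. (2014). Comparison
of multivariate distributions using quantile--quantile plots and related tests.
\emph{Bernoulli} \textbf{20} 1484--1506.

\bibitem{GYK} Gnettner, F., Yeon, H. and Kokoszka, P. (2026).
Dimension-invariant uniform consistency of the empirical spatial distribution
function and its associated spatial depth estimator. arXiv:2607.16092.

\bibitem{GK} Gonz\'alez-Sanz, A. and Konen, D. (2026). Spatial depth
characterizes probability measures. arXiv:2607.04375.

\bibitem{HP} Hjort, N.L. and Pollard, D. (1993). Asymptotics for minimisers of
convex processes. Technical report, arXiv:1107.3806.

\bibitem{Kem} Kemperman, J.H.B. (1987). The median of a finite measure on a
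Banach space. In \emph{Statistical Data Analysis Based on the $L_1$-Norm and
Related Methods} 217--230. Amsterdam: North-Holland.

\bibitem{Kol} Koltchinskii, V.I. (1997). $M$-estimation, convexity and
quantiles. \emph{Ann. Statist.} \textbf{25} 435--477.

\bibitem{Kon} Konen, D. (2022). PDE characterisation of geometric distribution
functions and quantiles. arXiv:2208.11551.

\bibitem{Nat} Natterer, F. (1986). \emph{The Mathematics of Computerized
Tomography}. Stuttgart: Teubner.

\bibitem{PR} Passeggeri, R. and Reid, N. (2022). A universal robustification
procedure. arXiv:2206.06998.

\bibitem{Rom} Romon, G. (2022). Statistical properties of approximate geometric
quantiles in infinite-dimensional Banach spaces. arXiv:2211.00035.

\bibitem{Sri} Sriperumbudur, B.K., Gretton, A., Fukumizu, K., Sch\"olkopf, B.
and Lanckriet, G.R.G. (2010). Hilbert space embeddings and metrics on
probability measures. \emph{J. Mach. Learn. Res.} \textbf{11} 1517--1561.

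\bibitem{SR} Sz\'ekely, G.J. and Rizzo, M.L. (2013). Energy statistics: A class
of statistics based on distances. \emph{J. Statist. Plann. Inference}
\textbf{143} 1249--1272.

\bibitem{WG} Wilk, M.B. and Gnanadesikan, R. (1968). Probability plotting
methods for the analysis of data. \emph{Biometrika} \textbf{55} 1--17.

\end{thebibliography}
\end{document}
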